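\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\Large\textbf{A Short Proof of the Pasting Lemma for Vector Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Arbieto--Matheus pasting lemma for volume
preserving vector fields, near an arbitrary compact set. It rests on one
explicit integral in a ball and on the choice of a basis in a
finite-dimensional space. It needs no elliptic theory, no smooth boundaries, no
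flux computation and no connectedness argument. Zuppa's denseness theorem comes
out as the case of the empty compact set. A few more lines give the version with
control of the support, under the necessary and sufficient flux condition.
\end{abstract}

\section{Introduction}

The pasting lemma of Arbieto and Matheus is a standard tool of conservative
dynamics, and the reason for this note is that it follows from calculus and
linear algebra alone. In words, it says: ``\emph{Let $X$ and $Y$ be
divergence-free vector fields on a closed manifold, $C^1$-close on a
neighborhood $U$ of a compact set $K$. Then some divergence-free field, as
smooth as $Y$, equals $Y$ near $K$ and is $C^1$-close to $X$ everywhere.}''
This is \cite[Theorem 2.5]{AM1}, later \cite[Theorem 3.2]{AM2}, and it is
Theorem~\ref{t.main} below. We deal with the tool itself, and do not revisit its
dynamical applications or its analogues for diffeomorphisms.

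\smallskip
{\it Earlier proofs}

One first glues the fields with a partition of unity. The result $T$ has a small
divergence $g$, and the difficulty is to find a \emph{small} field $v$,
vanishing near $K$, with $\Div v=g$. Arbieto and Matheus appeal to a theorem of
Dacorogna and Moser~\cite{DM}, which depends on Schauder estimates.
Teixeira~\cite{Te} pointed out that this theorem requires a connected domain,
and that its solution need not extend smoothly by zero.

Teixeira also gave an elementary proof, the simplest earlier one that we know.
He observed that $g$ is as regular as the fields being glued, so that $v$ need
not gain a derivative. Assuming that $U\setminus K$ is connected, he constructs
a submanifold with smooth connected boundary between $K$ and $U$, and glues
across a collar of that boundary, on which $g$ has zero integral. He then uses
Moser's procedure~\cite{Mo} to reduce the equation to data of zero integral on
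overlapping cubes, and solves it on each cube. Smoothing is a separate theorem
there, and the case where $Y$ is more regular than $X$ is a further corollary.

\smallskip
{\it The present proof}

We keep the gluing and Teixeira's observation. The submanifold, the collar and
Moser's procedure serve to show that $\Div v=g$ can be solved, and we drop them
because \emph{a solution is already at hand}, namely $T-Y$. Its only defect is
that it may be large. Bogovski\u{\i}'s integral~\cite{B}, applied in any finite
family of balls covering the support of $g$, gives a small solution up to an
error in a fixed finite-dimensional space. Thanks to $T-Y$, this error is itself
a divergence. On a finite-dimensional space, solvability implies solvability
with a linear bound, and this ends the proof. The smoothing of $X$ takes place
in the same step, and nothing is assumed about $U\setminus K$.

Teixeira's theorem allows $Y$ to be defined only on $U$, and leaves $X$
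unchanged outside $U$. Such a statement has a real topological obstruction. We
prove it in Section~\ref{s.support}, whenever the obstruction vanishes, by
adding one short connectedness argument.

\section{The Pasting Lemmas}

Let $M$ be a compact smooth manifold without boundary, of dimension $n\geq2$,
with a smooth volume $m$. Throughout, $1\leq r\leq s\leq\infty$ and $r<\infty$;
non-integer exponents denote H\"older classes. We write $\X^s_m(U)$ for the
divergence-free $C^s$ vector fields on an open set $U$, and $\|\cdot\|_{r,U}$
for the $C^r$ norm over $U$, omitting $U$ when $U=M$. Compactly supported
objects are extended by zero. The letter $C$ denotes constants that do not
depend on the functions and fields being estimated.

If $m=\mu\,dx$ in local coordinates, replacing $x_1$ by
$\int_0^{x_1}\mu(t,x_2,\dots,x_n)\,dt$ gives a chart in which $m$ is Lebesgue
measure and $\Div$ is the Euclidean divergence. By a \emph{ball} we mean an open
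Euclidean ball in such a chart, with closure inside the chart.

We begin with two facts about the divergence equation.

\begin{lemma}\label{l.ball}
Let $B$ be a ball and let $\beta\in C_c^\infty(B)$ have integral $1$. For each
$g\in C^s_c(B)$ there is a $C^s$ vector field $Rg$, compactly supported in $B$,
with
\[
\Div Rg=g-\Big(\int g\Big)\beta,\qquad \|Rg\|_r\leq C\|g\|_r .
\]
\end{lemma}

\begin{proof}
In the chart, put
\[
Rg(x)=\int_{\R^n}\int_0^1 z\,F(x,z,t)\,dt\,dz,\qquad
F(x,z,t)=g(x-tz)\,\beta(x-tz+z).
\]
If $F\neq0$, then $|z|\leq\operatorname{diam}B$ and $x$ lies on a segment from
$\supp g$ to $\supp\beta$. So $Rg$ is supported in the convex hull of these two
sets, a compact subset of $B$. As a function of $x$, $F$ is a translate of $g$
times a translate of $\beta$, and $(z,t)$ runs over a bounded set. Hence $Rg$ is
$C^s$ and $\|Rg\|_r\leq C\|g\|_r$. Finally $z\cdot\nabla_xF=-\partial_tF$, so
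\[
\Div Rg(x)=\int_{\R^n}\big(g(x)\beta(x+z)-g(x-z)\beta(x)\big)\,dz
=g(x)-\beta(x)\int g.\qedhere
\]
\end{proof}

Fix $s$. We call a function \emph{exact in} an open set $\Omega\subset M$ if it
is the divergence of some $C^s$ field with compact support in $\Omega$. No bound
on that field is required. The next lemma says that a bound comes for free.

\begin{lemma}\label{l.small}
Let $L$ be a compact subset of an open set $\Omega\subset M$. There are a
constant $C$ and a compact set $L'\subset\Omega$ with the following property. If
$g\in C^s(M)$ is supported in $L$ and exact in $\Omega$, then $g=\Div v$ for a
$C^s$ field $v$ supported in $L'$ with $\|v\|_r\leq C\|g\|_r$.
\end{lemma}

\begin{proof}
Cover $L$ by finitely many balls $B_i$ with $\ov{B_i}\subset\Omega$. Choose
$\chi_i,\beta_i\in C_c^\infty(B_i)$ with $\sum\chi_i=1$ on $L$ and
$\int\beta_i=1$, and let $R_i$ be given by Lemma~\ref{l.ball}. The linear
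combinations of the $\beta_i$ that are exact in $\Omega$ form a
finite-dimensional space $E$. Fix a basis $\Div w_1,\dots,\Div w_p$ of $E$,
where the $w_j$ are $C^s$ fields with compact support in $\Omega$. Let $L'$ be
the union of the sets $\ov{B_i}$ and $\supp w_j$.

Given $g$, put $u=\sum R_i(\chi_ig)$. Then $\|u\|_r\leq C\|g\|_r$ and
\begin{equation}\label{e.error}
g-\Div u=\sum_i\Big(\int\chi_ig\Big)\beta_i .
\end{equation}
The left side is exact in $\Omega$, so this function belongs to $E$. The right
side shows that its supremum norm is at most $C\|g\|_r$. Since $E$ is
finite-dimensional, the function equals $\sum a_j\Div w_j$ with
$|a_j|\leq C\|g\|_r$. Take $v=u+\sum a_jw_j$.
\end{proof}

\begin{remark}
The substitution $y=x-tz$ turns $R$ into Bogovski\u{\i}'s operator~\cite{B}. Its
singular integral theory is needed only to gain a derivative, which we never do.
Deducing a bound from an inverse modulo finite rank is a familiar step of
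Fredholm theory; see \cite{CM} and \cite{IMOT} for much finer results on
operators of Bogovski\u{\i} type and their finite-dimensional obstructions. We
claim no novelty for these two ingredients. Our point is that, for pasting, the
space $E$ never has to be identified.
\end{remark}

Here is the main result.

\begin{theorem}[$C^1$ Pasting Lemma]\label{t.main}
Let $K\subset M$ be compact, let $U,V$ be any open sets with
$K\subset V\subset\ov V\subset U$, and let $1\leq s\leq\infty$. There is a
constant $C$ with the following property. If $\delta>0$, $X\in\X^1_m(M)$,
$Y\in\X^s_m(M)$ and $\|Y-X\|_{1,U}\leq\delta$, then there is $Z\in\X^s_m(M)$
with
\[
Z=Y\ \text{ on }V,\qquad \|Z-X\|_1\leq C\delta .
\]
\end{theorem}

\begin{proof}
Put $\Omega=M\setminus\ov V$ and $U_0=U$, and cover $M\setminus U$ by balls
$U_1,\dots,U_k\subset\Omega$. Take a smooth partition of unity
$\xi_0,\dots,\xi_k$ on $M$ with $\supp\xi_i\subset U_i$, and let
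$L=\bigcup_{i\geq1}\supp\xi_i\subset\Omega$. These choices depend only on $U$
and $V$.

Let $X_0=Y$. For $i\geq1$, mollify $X$ in the chart of $U_i$. Convolution
commutes with the divergence, so we obtain $X_i\in\X^\infty_m(U_i)$ with
$\|X_i-X\|_{1,U_i}\leq\delta$. Both
\[
T=\sum_{i\geq0}\xi_iX_i\qquad\text{and}\qquad
g=\Div T=\sum_{i\geq0}d\xi_i(X_i)
\]
are of class $C^s$. Since $\sum\xi_i=1$ and $\sum d\xi_i=0$, we have
\[
T-X=\sum_{i\geq0}\xi_i\,(X_i-X),\qquad g=\sum_{i\geq0}d\xi_i(X_i-X),
\]
and therefore $\|T-X\|_1+\|g\|_1\leq C\delta$.

The $C^s$ field $T-Y=\sum_{i\geq1}\xi_i\,(X_i-Y)$ is supported in $L$ and has
divergence $g$. So $g$ is supported in $L$ and exact in $\Omega$.
Lemma~\ref{l.small}, with $r=1$, gives a $C^s$ field $v$ that vanishes on $V$,
with $\Div v=g$ and $\|v\|_1\leq C\delta$. Take $Z=T-v$.
\end{proof}

\begin{remark}
For the formulation in \cite[Theorem 2.5]{AM1}, given $\eps>0$ take
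$\delta<\eps/C$, where $C$ is the larger of the constants for $s=1+\alpha$ and
$s=\infty$. Thus $\delta$ depends on $K$ and $U$, as it does in the proof given
there, but not on $X$ or $Y$.

The wording in \cite{AM1} chooses $\delta$ before $K$ and $U$. This cannot be
taken literally (compare \cite[Warning 2]{Te}). In a fixed ball, let $K$ consist
of two points at distance $d$. Let $X=0$ and
$Y=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, where $\psi$ is smooth, has
compact support in the ball, vanishes near one point and equals $cx_2$ near the
other, with $c>0$. On a small enough $U$ we have $\|Y\|_{1,U}\leq Cc$, with $C$
independent of $d$. But every $Z$ that agrees with $Y$ on $K$ has a derivative
of size at least $c/d$ somewhere in the chart, and $d$ is arbitrarily small.
\end{remark}

\subsection{Control of the Support and Higher Differentiability}
\label{s.support}

If $Y$ is defined only near $K$, or if $X$ must be kept far from $K$, the field
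$T-Y$ is no longer of use, and we need to recognize the exact functions. The
classical argument for de Rham cohomology in top degree does this.

\begin{lemma}\label{l.exact}
A function $g\in C^s_c(\Omega)$ is exact in $\Omega$ if and only if its integral
over each component of $\Omega$ is zero.
\end{lemma}

\begin{proof}
A compact subset of $\Omega$ meets finitely many components, each in a compact
set, so we may assume that $\Omega$ is connected. The divergence of a compactly
supported field has integral zero. For the converse, work modulo exact
functions. By Lemma~\ref{l.ball}, the functions of integral $1$ in
$C_c^\infty(B)$ lie in a single class, for each ball $B\subset\Omega$. Two balls
that meet share such a function, so by connectedness the class does not depend
on $B$. By \eqref{e.error}, with $L=\supp g$, the class of $g$ is $\int g$ times
this one.
\end{proof}

\begin{theorem}[Pasting Lemma with Control of the Support]\label{t.support}
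Let $K\subset U\subset W\subset M$, with $K$ compact and $U,W$ open, and fix
$\xi\in C_c^\infty(U)$ equal to $1$ near $K$. There are a constant $C$ and an
open set $V$, $K\subset V\subset U$, with the following property. If
$X\in\X^s_m(M)$ and $Y\in\X^s_m(U)$ satisfy
\begin{equation}\label{e.flux}
\int_{\Omega'}d\xi(Y-X)\,dm=0
\quad\text{for every component $\Omega'$ of $W\setminus K$},
\end{equation}
then there is $Z\in\X^s_m(M)$ with
\[
Z=Y\ \text{ on }V,\qquad \supp(Z-X)\subset W,\qquad
\|Z-X\|_r\leq C\|Y-X\|_{r,U}.
\]
Condition \eqref{e.flux} always holds if $W\setminus K$ is connected. It is
necessary for the existence of any $Z\in\X^s_m(M)$ with $Z=Y$ near $K$ and
$\supp(Z-X)\subset W$.
\end{theorem}

\begin{proof}
Put $\Omega=W\setminus K$, $L=\supp d\xi$ and $A=\xi\,(Y-X)$. The function
$g=\Div A=d\xi(Y-X)$ is $C^s$ and supported in $L$, and
$\|A\|_r+\|g\|_r\leq C\|Y-X\|_{r,U}$. By Lemma~\ref{l.exact}, \eqref{e.flux}
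says that $g$ is exact in $\Omega$. With $v$ and $L'$ from Lemma~\ref{l.small},
take $Z=X+A-v$ and $V=\operatorname{int}\{\xi=1\}\setminus L'$.

If $\Omega$ is connected, \eqref{e.flux} holds because
$\int_\Omega g=\int_M\Div A=0$. If $Z$ is as in the last assertion, then
$X+A-Z$ has compact support in $\Omega$ and divergence $g$, so $g$ is exact in
$\Omega$.
\end{proof}

\begin{remark}
The case where $W=U$ and $U\setminus K$ is connected gives conclusions (1)--(3)
of \cite[Theorem 1]{Te}, and their H\"older analogues. As there, $C$ can be
taken independent of $s$, and $V$ independent of $r$ and $s$, because
Lemma~\ref{l.exact} lets us choose the $w_j$ smooth, once and for all.

The first assertion of \cite[Theorem 2.6]{AM1} is Theorem~\ref{t.support}
without the hypothesis \eqref{e.flux}, which cannot be omitted
\cite[Example 1]{Te}. We do not treat its second assertion, a rate for shrinking
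neighborhoods.

Finally, suppose that $Y\in\X^s_m(M)$, as in \cite[Lemma 2.7]{AM1}. Then
$g=\Div\big((\xi-1)(Y-X)\big)$ is exact in $M\setminus K$, so \eqref{e.flux}
holds for $W=M$. It also holds for $W=M\setminus\ov B$, where $B$ is any ball
with $\ov B\cap U=\emptyset$, since $g=0$ on $\ov B$ and removing $\ov B$
disconnects no component of $M\setminus K$. This gives that lemma too, with
$\delta_0$ depending on $K$ and $U$.
\end{remark}

\section{A Denseness Result}

\begin{corollary}[Zuppa]
Every $X\in\X^1_m(M)$ is a $C^1$ limit of fields in $\X^\infty_m(M)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t.main} with $K=V=U=\emptyset$, $Y=0$ and $s=\infty$, and let
$\delta\to0$.
\end{proof}

\begin{remark}
This result is due to Zuppa~\cite{Zu}; see also \cite[Theorem 3.1]{AM1} and
\cite[Theorem 4]{Te}, from which we took the idea of gluing local
mollifications. In \cite{AM2} it is an ingredient of the $C^1$ pasting lemma,
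whereas here it is a special case.
\end{remark}

\end{document}
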